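\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Inverse resonance problem for Dirac operators]
{A short solution of the inverse resonance problem for Dirac operators
on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operators, inverse problems, Jost function, resonances,
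layer stripping}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Korotyaev and Mokeev on half-line
Dirac operators with compactly supported potentials: the mappings from the
potential to the Jost function and to the scattering matrix are
homeomorphisms onto explicit classes. The proof has three steps:

1) the potential and the Fourier transform of the Jost function are the two
end values of a solution of one scalar quadratic evolution equation,

2) an energy identity shows that this equation can be solved backwards,

3) after taking logarithms, the Jost function and the scattering matrix are
related linearly.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
We study the recovery of a compactly supported potential of a Dirac operator
from its scattering data. Fix $\gamma>0$ and $\alpha\in[0,\pi)$. The operator
acts in $L^2(\R_+,\C^2)$ by
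$$
 Hy=-i\sigma_3y'+i\sigma_3Qy,\qquad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 Q=\begin{pmatrix}0&q\\ \ol q&0\end{pmatrix},
$$
on functions satisfying $e^{-i\alpha}y_1(0)=e^{i\alpha}y_2(0)$. The potential
$q$ is taken from the following class.

\begin{definition*}
$\cP$ consists of those $q\in L^2(\R_+)$ for which $\sup\supp q=\gamma$. It
carries the metric of $L^2(0,\gamma)$.
\end{definition*}

For $z\in\C$, let $f=(f_{nm})$ be the matrix solution of
\begin{equation}\label{dirac}
 f'(x,z)=(Q(x)+iz\sigma_3)f(x,z)
\end{equation}
which equals $e^{izx\sigma_3}$ for $x\ge\gamma$. The \emph{Jost function} and
the \emph{scattering matrix} are
\begin{equation}\label{jost}
 \psi(z,q)=e^{-i\alpha}f_{11}(0,z)-e^{i\alpha}f_{21}(0,z),\qquad
 S(k,q)=\frac{\ol{\psi(k,q)}}{\psi(k,q)},\quad k\in\R.
\end{equation}
The zeros of $\psi$ are the \emph{resonances} of $H$. Korotyaev and Mokeev
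\cite[Theorem 1.1]{KM20} settled the questions of uniqueness,
characterization and continuity for both $\psi$ and $S$. Their results on
resonances, and the later stability theorem of \cite{M20}, rest on this
theorem. Our goal is to prove it by elementary means.

The whole argument concerns the scalar equation
\begin{equation}\label{flow}
 \partial_xu(x,s)=u(x,x)\,\ol{u(x,x-s)},\qquad 0<x,s<\gamma,
\end{equation}
where $u(x,s)=0$ for $s<0$. Up to constant factors, it carries $\ol q$ at
$x=0$ to the Fourier transform of $\psi-e^{-i\alpha}$ at $x=\gamma$. Thus the
direct and the inverse problems are one Cauchy problem, run in opposite
directions. A single contraction estimate gives local existence, uniqueness
and continuity for both. It then remains to exclude blow-up in the backward
direction. We do so by showing that the nonnegative quantity
\begin{equation}\label{energy}
 E(\phi)=\frac1\pi\int_\R\Bigl|1-\frac1{\phi(k)}\Bigr|^2dk,
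\end{equation}
where $\phi$ is the current normalized Jost function, decreases by exactly
the integral of $|q|^2$ over the layer which has been removed.

We now compare this with earlier work. For Schr\"odinger operators on the
half-line, the inverse resonance problem was solved in \cite{K04}. The proof
in \cite{KM20} follows that paper and takes its hardest part from Hryniv and
Manko \cite{HM16}, namely, the inverse scattering theorem for all
$q\in L^1(\R_+)\cap L^2(\R_+)$. It therefore depends on transformation
operators and on the theory of the matrix Gelfand--Levitan--Marchenko
equation. Two other inverse theories cover square summable potentials. One is
Krein's theory of accelerants \cite{Kr55}. In Denisov's account \cite{D06} it
is built on resolvent kernels and triangular factorization of integral
operators, first for continuous data and then for $L^2$ data by approximation.
The other is the Sylvester--Winebrenner theorem on the Schur functions of
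potentials in $L^2(\R_+)$, see \cite{SW98,D06,BG25}. We use none of these
theories. In particular, we invert no integral operator and need no spectral
measure. Nor do we have to check that the reconstructed potential reproduces
the data, since this is just uniqueness for \eqref{flow}.

The ingredients have a long history. Equation \eqref{flow} is the continuous
Levinson recursion. It is known as an identity satisfied by Krein's resolvent
kernels, see \cite{Kr55,BLK85,D06}, and running it backwards is the continuous
analogue of the Schur--Cohn test for polynomials. The energy identity is a
form of the Parseval identity for Krein systems. The plan of combining a local
contraction with a nonlinear Plancherel identity is that of layer stripping,
as developed by Sylvester, Winebrenner and Gylys-Colwell \cite{SWG96}. This is
the work closest to ours in method; see also Symes \cite{Sy83}, and
\cite{GS19} for a related evolution equation for Dirac systems. Those papers
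strip the medium from $x=0$ and follow reflection data or the Weyl function.
Our contribution is to strip from $x=\gamma$ and follow the Jost function
itself, with \eqref{flow} solved directly in $L^2$. The evolution then stays
in $L^2(0,\gamma)$, whose norm is the metric of the theorem at both ends.

\subsection{Main results}
We write $\cF g(z)=\int_\R g(s)e^{2izs}ds$ and $h^\#(z)=\ol{h(\ol z)}$.
Functions given on an interval are extended to $\R$ by zero. The two classes
of data are those of \cite{KM20}.

\begin{definition*}
$\cJ$ consists of the entire functions $\psi=e^{-i\alpha}+\cF g$, $g\in\cP$,
which have no zeros in $\ol\C_+$. Its metric is
$\|g_1-g_2\|_{L^2(0,\gamma)}$.
\end{definition*}

\begin{definition*}
$\cS$ consists of the functions $S=e^{2i\alpha}+\cF F$ on $\R$ such that
$$
 F\in L^1(\R)\cap L^2(\R),\qquad \inf\supp F=-\gamma,\qquad |S|=1,
$$
and the winding number of $S$ is zero, i.e., a continuous branch of $\arg S$
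has equal limits at $\pm\infty$. Its metric is
$\|F_1-F_2\|_{L^1(\R)}+\|F_1-F_2\|_{L^2(\R)}$.
\end{definition*}

\begin{theorem}[Korotyaev--Mokeev]\label{main}
\leavevmode
\begin{enumerate}[i)]
 \item $q\mapsto S(\cdot,q)$ is a homeomorphism of $\cP$ onto $\cS$.
 \item $q\mapsto\psi(\cdot,q)$ is a homeomorphism of $\cP$ onto $\cJ$.
 \item $\cS=\{\psi^\#/\psi\mid\psi\in\cJ\}$. In particular, each $S\in\cS$
 extends meromorphically to $\C$.
\end{enumerate}
\end{theorem}

\begin{remark}
1) The proof also reconstructs $q$ from $\psi=e^{-i\alpha}+\cF g$. One solves
\eqref{flow} with $u(\gamma,\cdot)=e^{i\alpha}g$ and obtains
$$
 q=e^{2i\alpha}\,\ol{u(0,\cdot)},\qquad
 \int_0^\gamma|q(x)|^2dx
 =\frac1\pi\int_\R\Bigl|\frac1{\psi(k)}-e^{i\alpha}\Bigr|^2dk.
$$

2) The tools for ii) are the contraction principle, Gronwall's inequality,
the argument principle and Poisson's formula. For i) and iii) we add the
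classical theorems of Paley--Wiener and Wiener--L\'evy.
\end{remark}

\section{Preliminary}

\subsection{Notations}
We denote by $\|\cdot\|$ the norm of $L^2(0,\gamma)$ and by $I$ a closed
subinterval of $[0,\gamma]$. Let $X_I$ be the Banach space
$L^2((0,\gamma);C(I))$. Its elements are the functions $u(x,s)$, continuous
in $x\in I$ and measurable in $s\in(0,\gamma)$, for which
$$
 \|u\|_I=\|u^*\|<\infty,\qquad u^*(s)=\max_{x\in I}|u(x,s)|.
$$
By dominated convergence, $u_x=u(x,\cdot)\in L^2(0,\gamma)$ is continuous in
$x$. Since $|u(t,t-s)|\le u^*(t-s)$, the formula $(D_su)(t)=u(t,t-s)$ defines
for every $s\ge0$ an operator $D_s:X_I\to L^2(I)$ of norm at most $1$.
Moreover,
\begin{equation}\label{trace}
 D_su\to D_0u\quad\text{in $L^2(I)$ as $s\downarrow0$},
\end{equation}
because this is clear on the dense set of jointly continuous $u$ with compact
support in $I\times(0,\gamma)$.

\subsection{The evolution equation}
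We call $u\in X_I$ a \emph{solution on $I$} if, for almost every
$s\in(0,\gamma)$,
\begin{equation}\label{int}
 u(b,s)-u(a,s)=\int_a^bp(t)\,\ol{u(t,t-s)}\,dt,\qquad a,b\in I.
\end{equation}
Here and below $p(t)=u(t,t)$. Two solutions on adjacent intervals which agree
at the common end form a solution on the union. The integrand in \eqref{int}
vanishes for $t<s$. Hence, for almost every $s\in I$,
\begin{equation}\label{frozen}
 u(x,s)=p(s),\qquad x\in I,\quad x\le s.
\end{equation}

\begin{lemma}\label{cauchy}
\leavevmode
\begin{enumerate}[i)]
 \item Let $c,x\in I$. A solution $u$ on $I$ is determined by $u_c$, and
 $u_x$ depends continuously on $u_c$ in $L^2(0,\gamma)$.
 \item Let $c\in\{0,\gamma\}$ and $v\in L^2(0,\gamma)$. Suppose that there is
 $M$ such that $\|p\|_{L^2(I)}\le M$ for every $I\ni c$ and every solution on
 $I$ with $u_c=v$. Then there is a solution on $[0,\gamma]$ with $u_c=v$.
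\end{enumerate}
\end{lemma}

\begin{proof}
The solutions on $I$ with $u_c=v$ are the fixed points in $X_I$ of
$$
 u\mapsto v+B(u,u),\qquad B(u,w)(x,s)=\int_c^xu(t,t)\,\ol{w(t,t-s)}\,dt.
$$
We have $B(u,w)^*(s)\le\int_Iu^*(t)w^*(t-s)dt$. The Minkowski and
Cauchy--Schwarz inequalities give
$$
 \|B(u,w)\|_I\le|I|^{1/2}\|u\|_I\|w\|_I.
$$
If $\|v\|\le R$ and $|I|\le(8R)^{-2}$, our mapping is therefore a contraction
of the ball $\|u\|_I\le2R$ with constant $1/2$. It has exactly one fixed point
there, and this point is a $2$-Lipschitz function of $v$. We call this a
\emph{step of size $R$}. Any interval is covered, starting from $c$, by
finitely many steps of a given size.

i) If $u$ and $w$ are solutions on $I$ with $u_c=w_c$, then steps of size
$R>\max(\|u\|_I,\|w\|_I)$ show that $u=w$. Next, cover $I$ by $n$ steps of
size $R=\|u\|_I+1$, and let $w$ be a solution with $\|w_c-u_c\|\le2^{-n}$.
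By induction, each step starts from values of norm at most $R$ and at most
doubles their distance. Hence $\|w_x-u_x\|\le2^n\|w_c-u_c\|$.

ii) For a solution with $u_c=v$, \eqref{int} gives
$\|u_x\|\le\|v\|+\bigl|\int_c^x|p(t)|\,\|u_t\|\,dt\bigr|$. By Gronwall's
inequality, $\|u_x\|\le\|v\|e^{M\sqrt\gamma}$. So steps of a fixed size
$R>\|v\|e^{M\sqrt\gamma}$ can be repeated until $[0,\gamma]$ is covered.
\end{proof}

\subsection{Jost functions}
With a solution $u$ on $I$ we associate the entire functions
$$
 \phi_x(z)=1+\int_0^xu(x,s)e^{2izs}ds,\qquad x\in I.
$$
The substitution $s\mapsto x-s$ shows that
\begin{equation}\label{reflect}
 e^{2izx}\bigl(\phi_x^\#(z)-1\bigr)=\int_0^\infty\ol{u(x,x-s)}\,e^{2izs}ds.
\end{equation}

\begin{lemma}\label{link}
Let $u$ be a solution on $I$ and let $z\in\C$. Then $\phi_x(z)$ is absolutely
continuous in $x$ and
\begin{equation}\label{krein}
 \partial_x\phi_x(z)=p(x)e^{2izx}\phi_x^\#(z).
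\end{equation}
If $I=[0,\gamma]$ and $q=e^{2i\alpha}\,\ol{u_0}$, then
$\psi(\cdot,q)=e^{-i\alpha}(1+\cF u_\gamma)$.
\end{lemma}

\begin{proof}
Let $a<b$ be points of $I$. By \eqref{frozen}, \eqref{int}, Fubini's theorem
and \eqref{reflect},
\begin{align*}
 \phi_b(z)-\phi_a(z)
 &=\int_a^bu(a,s)e^{2izs}ds+\int_0^b\bigl(u(b,s)-u(a,s)\bigr)e^{2izs}ds\\
 &=\int_a^bp(t)e^{2izt}dt+\int_a^bp(t)e^{2izt}\bigl(\phi_t^\#(z)-1\bigr)dt,
\end{align*}
which is \eqref{krein}. Now let $I=[0,\gamma]$. Then $p=u_0$ by
\eqref{frozen}. Put
$$
 y_1=e^{i\alpha+izx}\phi_x^\#(z),\qquad y_2=e^{-i\alpha-izx}\phi_x(z).
$$
By \eqref{krein}, $y_1'=izy_1+qy_2$ and $y_2'=-izy_2+\ol qy_1$, so $y$ solves
\eqref{dirac}. The matrix of this system has trace zero, and hence
$f_{11}y_2-f_{21}y_1$ does not depend on $x$. It equals $\psi(z,q)$ at $x=0$
and $e^{-i\alpha}\phi_\gamma(z)$ at $x=\gamma$.
\end{proof}

\subsection{The energy identity}
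The next lemma is the main point of the proof. Recall that $E$ is defined by
\eqref{energy}.

\begin{lemma}\label{conserv}
Let $u$ be a solution on $I=[a,b]$. If $\phi_x$ has no zeros in $\ol\C_+$ for
one $x\in I$, then the same holds for all $x\in I$, and
\begin{equation}\label{identity}
 \int_a^b|p(t)|^2dt=E(\phi_b)-E(\phi_a).
\end{equation}
\end{lemma}

\begin{proof}
The function $u_x\chi_{(0,x)}\in L^1(\R_+)$ is continuous in $x$, so it runs
over a compact set. Hence $\phi_x(z)$ is jointly continuous and, by the
Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
 \phi_x(z)\to1\quad\text{as $z\to\infty$ in $\ol\C_+$, uniformly in $x\in I$}.
\end{equation}
For real $k$, \eqref{krein} gives
$|\partial_x\phi_x(k)|=|p(x)|\,|\phi_x(k)|$. By Gronwall's inequality, a real
zero of one $\phi_x$ would be a zero of all of them, so there are no real
zeros. By \eqref{RL} and the argument principle in a large half-disc, the
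number of zeros in $\C_+$ does not depend on $x$, and so it is zero. It
follows that $1/\phi_x(z)$ is bounded on $I\times\ol\C_+$. Since
$\phi_x-1\in L^2(\R)$, we also get $E(\phi_x)<\infty$.

On the real line, \eqref{krein} gives
$$
 \partial_x\Bigl|1-\frac1{\phi_x}\Bigr|^2
 =2\Re\biggl[\frac{\partial_x\phi_x}{\phi_x^2}
   \Bigl(1-\frac1{\phi_x^\#}\Bigr)\biggr]
 =2\Re\frac{p(x)e^{2ikx}(\phi_x^\#-1)}{\phi_x^2}.
$$
Integrating over $I$ and using \eqref{reflect}, we find
$|1-1/\phi_b|^2-|1-1/\phi_a|^2=2\Re G$ on $\R$, where
$$
 G(z)=\int_0^\infty K(s,z)e^{2izs}ds,\qquad
 K(s,z)=\int_a^b\frac{p(t)\,\ol{u(t,t-s)}}{\phi_t(z)^2}\,dt.
$$
The function $K$ is bounded on $\R_+\times\ol\C_+$ and vanishes for
$s>\gamma$. Thus $G$ is analytic in $\C_+$, and bounded and continuous in
$\ol\C_+$. Poisson's formula at the point $i\eta$, $\eta>0$, multiplied by
$2\eta$, reads
$$
 \frac1\pi\int_\R\frac{\eta^2}{k^2+\eta^2}\,2\Re G(k)\,dk
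 =2\eta\Re G(i\eta)
 =\Re\int_0^\infty K\Bigl(\frac\tau{2\eta},i\eta\Bigr)e^{-\tau}d\tau.
$$
Let $\eta\to\infty$. By \eqref{trace} and \eqref{RL}, we have
$K(\tau/(2\eta),i\eta)\to\int_a^b|p|^2dt$ for each $\tau>0$. Dominated
convergence on both sides gives \eqref{identity}.
\end{proof}

\subsection{Scattering matrices}
The space $\cB=L^1(\R)\cap L^2(\R)$, with the sum of the two norms, is a
Banach algebra under convolution. The functions supported in $[0,\infty)$ form
a closed subalgebra $\cB_+$. We transfer the metric of $\cB$ to $1+\cF\cB$.
We use the following classical result, see \cite[\S\S1--2]{Kr58} or
\cite{GRS64}.

\begin{theorem*}[Wiener--L\'evy]
Let $F\in L^1(\R)$ and let $1+\cF F=e^L$ on $\R$, where $L$ is continuous and
$L(\pm\infty)=0$. Then $L=\cF\ell$ for some $\ell\in L^1(\R)$.
\end{theorem*}

If $F\in\cB$, then also $\ell\in\cB$, because $|L|\le2|\cF F|$ near
$\pm\infty$. Let $\cG$ be the set of those functions in $1+\cF\cB$ which have
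a continuous logarithm vanishing at $\pm\infty$. Such a logarithm is unique,
so $\ell\mapsto e^{\cF\ell}$ is a bijection of $\cB$ onto $\cG$. It is a
homeomorphism: it is given by the exponential series, and near $h_0\in\cG$ its
inverse is given by $\log h=\log h_0-\sum_{n\ge1}(1-h/h_0)^n/n$.

The next lemma is the usual scalar Wiener--Hopf factorization, together with
a comparison of supports similar to the one in \cite{KM20}.

\begin{lemma}\label{scat}
The mapping $\psi\mapsto\ol\psi/\psi$ is a homeomorphism of $\cJ$ onto $\cS$.
\end{lemma}

\begin{proof}
Multiplying $\psi$ by $e^{i\alpha}$ and $S$ by $e^{-2i\alpha}$, we may assume
that $\alpha=0$. Put
$$
 \cJ_+=\{e^{\cF\ell}\mid\ell\in\cB_+\},\qquad \cS_+=\{S\in\cG\mid|S|=1\},
$$
and let $\tilde\ell(s)=\ol{\ell(-s)}$, so that $\cF\tilde\ell=\ol{\cF\ell}$ on
$\R$. For $m\in\cB$, we have $e^{\cF m}\in\cS_+$ if and only if $\tilde m=-m$.
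In terms of logarithms, $\psi\mapsto\ol\psi/\psi$ is the mapping
$\ell\mapsto\tilde\ell-\ell$ from $\cB_+$ to the set of such $m$, and it has
the continuous inverse $m\mapsto-m\chi_{\R_+}$. Thus $\psi\mapsto\ol\psi/\psi$
is a homeomorphism of $\cJ_+$ onto $\cS_+$.

Next, we have
\begin{align*}
 \cS&=\{1+\cF F\in\cS_+\mid\inf\supp F=-\gamma\},\\
 \cJ&=\{1+\cF g\in\cJ_+\mid\sup\supp g=\gamma\}.
\end{align*}
The first identity restates the definition of $\cS$. For the second, let
$\ell\in\cB_+$. Then $e^{\cF\ell}=1+\cF g$ throughout $\ol\C_+$, where
$g=\sum_{n\ge1}\ell^{*n}/n!\in\cB_+$, so $1+\cF g$ has no zeros there.
Conversely, $\psi\in\cJ$ has a logarithm which is analytic in $\C_+$,
continuous in $\ol\C_+$ and zero at infinity. As $|\log\psi|\le2|\psi-1|$
outside a compact set, $\log\psi$ lies in the Hardy space $H^2(\C_+)$. By the
Wiener--L\'evy and Paley--Wiener theorems, $\log\psi\in\cF\cB_+$.

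Finally, let $\psi=1+\cF g\in\cJ_+$, $S=\ol\psi/\psi=1+\cF F$ and $b>0$. Both
$\psi$ and $1/\psi$ belong to $1+\cF\cB_+$. Multiplication by either of them
therefore preserves the set
$\{1+\cF h\mid h\in\cB,\ \supp h\subset[-b,\infty)\}$. So this set contains
$S$ if and only if it contains $\ol\psi=1+\cF\tilde g$. In other words,
$\supp F\subset[-b,\infty)$ if and only if $\supp g\subset[0,b]$. Since $b$ is
arbitrary, $S\in\cS$ if and only if $\psi\in\cJ$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We begin with ii). Let $\cU$ be the set of all $v\in L^2(0,\gamma)$ such that
$1+\cF v$ has no zeros in $\ol\C_+$.

Firstly, we solve the equation forwards. Let $v\in L^2(0,\gamma)$. By
\eqref{frozen}, a solution on $[0,b]$ with $u_0=v$ has $p=v$ on $(0,b)$. So
Lemma \ref{cauchy}, ii) applies with $M=\|v\|$ and gives a solution on
$[0,\gamma]$. Since $\phi_0=1$, Lemma \ref{conserv} shows that
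$u_\gamma\in\cU$.

Secondly, we solve it backwards. Let $v\in\cU$. By Lemma \ref{conserv}, a
solution on $[a,\gamma]$ with $u_\gamma=v$ satisfies
$$
 \int_a^\gamma|p(t)|^2dt\le E(1+\cF v)<\infty.
$$
Again Lemma \ref{cauchy}, ii) gives a solution on $[0,\gamma]$. By Lemma
\ref{cauchy}, i), the mappings $u_0\mapsto u_\gamma$ and $u_\gamma\mapsto u_0$
are well defined, mutually inverse and continuous. Thus $u_0\mapsto u_\gamma$
is a homeomorphism of $L^2(0,\gamma)$ onto $\cU$.

Thirdly, we compare the supports. Let $0<b<\gamma$. A function of $s$ alone
which vanishes on $(b,\gamma)$ is a solution on $[b,\gamma]$, with $p=0$. By
uniqueness, if either $u_b$ or $u_\gamma$ vanishes on $(b,\gamma)$, then
$u_b=u_\gamma$. Also, $u_b=u_0$ on $(b,\gamma)$ by \eqref{frozen}. Hence $u_0$
vanishes on $(b,\gamma)$ if and only if $u_\gamma$ does, and
$u_0\mapsto u_\gamma$ restricts to a homeomorphism of $\cP$ onto $\cP\cap\cU$.

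By Lemma \ref{link}, the mapping $q\mapsto\psi(\cdot,q)$ is the composition
$$
 q\ \longmapsto\ u_0=e^{2i\alpha}\,\ol q\ \longmapsto\ u_\gamma\
 \longmapsto\ e^{-i\alpha}(1+\cF u_\gamma)
$$
of homeomorphisms $\cP\to\cP\to\cP\cap\cU\to\cJ$. This proves ii).

Statement i) follows from ii) and Lemma \ref{scat}. Statement iii) follows
from Lemma \ref{scat}, since $\psi^\#=\ol\psi$ on $\R$ and $\psi$ is entire.
\end{proof}

\end{document}
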